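# Degeneracy of bijective Yang–Baxter solutions is left–right symmetric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castelli, Catino and Stefanelli proved that if all the maps $\lambda_x$ of a finite bijective set-theoretic solution of the Yang–Baxter equation are bijective, then so are all the maps $\rho_x$. We remove the non-degeneracy hypothesis. In every finite bijective solution, and for every single element $x$, the largest fibres of $\lambda_x$ and $\rho_x$ have the same size. In particular, $\lambda_x$ is bijective if and only if $\rho_x$ is. We then show that the braid group actions of any finite bijective solution are those of a rack, with multiplicities given by these fibre sizes. As a consequence, the structure algebra of a finite bijective solution is Noetherian, PI, or of finite Gelfand–Kirillov dimension exactly when the solution is non-degenerate.

## 1. Introduction

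A *solution* is a non-empty set $X$ with a map $r:X^2\to X^2$, written $r(x,y)=(\lambda_x(y),\rho_y(x))$, such that $r_1r_2r_1=r_2r_1r_2$ on $X^3$. Here $r_i$ denotes $r$ acting in positions $i,i+1$. A solution is *left* (*right*) *non-degenerate* if all $\lambda_x$ (all $\rho_x$) are bijective, and *non-degenerate* if both conditions hold. It is *bijective* if $r$ is bijective. In that case the $r_i$ define an action of the braid group $B_k$ on $X^k$.

A *subsolution* is a non-empty subset $Y$ with $r(Y^2)\subseteq Y^2$. We call a solution *locally finite* if every finite subset lies in a finite subsolution.

A *rack* is a set $Q$ with an operation $\triangleleft$ such that all maps $a\mapsto a\triangleleft b$ are bijective and $(a\triangleleft b)\triangleleft c=(a\triangleleft c)\triangleleft(b\triangleleft c)$. Equivalently, $r_Q(a,b)=(b,a\triangleleft b)$ is a bijective solution.

### Previously known results

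Rump [18] and Jespers–Okniński [12] proved that finite involutive left non-degenerate solutions are non-degenerate. Answering a question of Cedó, Jespers and Verwimp [3], Castelli, Catino and Stefanelli [2] proved the following.

> Every finite bijective left non-degenerate solution is right non-degenerate. The same holds for infinite $X$ if the associated permutation group has finite orbits.

Colazzo, Jespers, Van Antwerpen and Verwimp [5, Theorem 3.1] added the converse: a finite left non-degenerate solution is bijective if and only if it is right non-degenerate. Jedlička and Pilitowska [10, Corollary 3.4] proved that non-degenerate solutions of any cardinality are bijective.

For a bijective left non-degenerate solution, the $B_k$-set $X^k$ is isomorphic to that of a rack, the *derived rack* (Soloviev [19], Lu–Yan–Zhu [17], Lebed–Vendramin [15]). If $X$ is also finite, the structure algebra is a left and right Noetherian PI algebra of finite Gelfand–Kirillov dimension (Jespers–Kubat–Van Antwerpen [11]).

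All these theorems assume that every $\lambda_x$ is bijective. Colazzo, Jespers, Kubat and Van Antwerpen [4] pose the general problem of deciding when the structure algebra of a solution is Noetherian. They treat left non-degenerate solutions and solutions in which all $\rho_y$ coincide.

### New results

The results below assume no non-degeneracy. Sizes of infinite sets are written as $\infty$.

**Theorem A.** *Let $(X,r)$ be a finite, or more generally locally finite, bijective solution.*

1. *For every $x\in X$,*
$$\sup_{a\in X}|\lambda_x^{-1}(a)|=|\lambda_x^{-1}(x)|=|\rho_x^{-1}(x)|=\sup_{a\in X}|\rho_x^{-1}(a)|.$$
*Denote this common value by $d(x)$.*
2. *For every $x\in X$: $\ \lambda_x$ is bijective $\iff d(x)=1\iff\rho_x$ is bijective.*
3. *The sets $X_j=\{x:d(x)=j\}$ satisfy $r(X_i\times X_j)=X_j\times X_i$. If $X$ is finite, then $j$ divides $|X_j|$.*

The theorem of [2] is the case $d\equiv1$. This includes its finite-orbit version, because there the finite unions of orbits are finite subsolutions.

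Call a solution *indecomposable* if it is not a disjoint union of two subsolutions. By part 3, $d$ is then constant. Hence **a finite indecomposable bijective solution is non-degenerate as soon as, for one element $x$, the equation $\lambda_x(y)=x$ has only one solution $y$.** Also, an indecomposable bijective solution of prime size has $d\equiv1$ or $d\equiv|X|$, so it is non-degenerate or $r=\mathrm{id}$.

The next theorem extends the derived rack to all finite bijective solutions.

**Theorem B.** *Let $(X,r)$ be a finite bijective solution. There are a subset $Q\subseteq X$, with $|Q\cap X_j|=|X_j|/j$ for all $j$, and a rack operation on $Q$, with $d(a\triangleleft b)=d(a)$, such that for every $k\ge1$ there is an isomorphism of $B_k$-sets*
$$X^k\;\cong\;\bigsqcup_{O\in Q^k/B_k}\ \bigsqcup_{i=1}^{d(O)}O .$$
*Here $d(O)=d(a_1)\cdots d(a_k)$ for any $(a_1,\dots,a_k)\in O$.*

The *structure monoid* is $M=\langle X\mid xy=\lambda_x(y)\rho_y(x)\rangle$. Let $M_k$ be its set of elements of length $k$. The *structure algebra* over a field $F$ is $F[M]$. The following corollary settles the problem from [4] for finite bijective solutions and gives the converse of the theorem of [11].

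**Corollary C.** *Let $(X,r)$ be a finite bijective solution and let $\Delta=\max_x d(x)$. Then*
$$\Delta^k\le |M_k|\le\binom{k+|Q|-1}{|Q|-1}\Delta^k .$$
*For any field $F$, the following are equivalent:*

- (a) *$(X,r)$ is non-degenerate;*
- (b) *$F[M]$ has subexponential growth;*
- (c) *$F[M]$ has finite Gelfand–Kirillov dimension;*
- (d) *$F[M]$ is left Noetherian;*
- (e) *$F[M]$ is right Noetherian;*
- (f) *$F[M]$ satisfies a polynomial identity.*

*If $r^2=\mathrm{id}$, then $\sum_k|M_k|t^k=\prod_j(1-jt)^{-|X_j|/j}$.*

### Ideas taken from elsewhere

Lemma 1 is a version of Friedman's argument for the road colouring problem [7], in the Eulerian setting studied by Kari [13]. Lemma 2 is inspired by the theorem of Gohm and Köstler [8] that braid symmetry implies spreadability. The equality of partial traces in Lemma 3 is due to Conti and Lechner [6]. We give an elementary proof by averaging, in the spirit of limits of Jucys–Murphy elements. Partial traces also underlie the classification of involutive unitary $R$-matrices in [16]. The map $J$ below is the guitar map of [15, 17, 19].

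Apart from standard braid identities, the proofs of Theorems A and B are self-contained.

## 2. Words and cables

Unless stated otherwise, $(X,r)$ is now a finite bijective solution and $n=|X|$. Both $r^{-1}$ and the *mirror* $r^\circ(x,y)=(\rho_x(y),\lambda_y(x))$ are again bijective solutions. The first coordinate of the braid relation says that
$$\lambda_x\lambda_y=\lambda_u\lambda_v\quad\text{whenever } r(x,y)=(u,v).\tag{1}$$

We regard elements of $X^k$ as words. Given $w\in X^k$ and $s\in X^l$, start from the word $ws$ and use $r$ to move the letters of $s$, one after another, to the left across $w$. This defines a bijection
$$r_{k,l}:X^k\times X^l\to X^l\times X^k,\qquad r_{k,l}(w,s)=(\lambda_w(s),\rho_s(w)).$$
On $X$ we have $\lambda_{x_1\cdots x_k}=\lambda_{x_1}\cdots\lambda_{x_k}$. The empty word acts as the identity.

The following standard facts are identities between braids, so they hold for every bijective solution (compare [9]).

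- **(C1)** $\lambda_{wz}=\lambda_w\lambda_z$ on each $X^l$.
- **(C2)** $r_{k,l}(w,gs)=(g\lambda_w(s),\rho_s(w))$ for $g\in B_l$.
- **(C3)** $(X^k,r_{k,k})$ is a bijective solution, the *$k$-cable*. A word $w$ in the alphabet $X^k$ acts on it by the map $\lambda_w$ above. The $2$-cable of the $k$-cable is the $2k$-cable.

For a word $w$, define $\Phi_w:X^k\to X^k$ by
$$\Phi_w(s_1,\dots,s_k)=\big(\lambda_w(s_1),\ \lambda_{ws_1}(s_2),\ \dots,\ \lambda_{ws_1\cdots s_{k-1}}(s_k)\big).$$
Let $J$ be this map for the empty word. For example, $J(x,y)=(x,\lambda_x(y))$. Then
$$\Phi_w=J\circ\lambda_w.\tag{2}$$
To see this, put $t=s_1\cdots s_{j-1}$. The first $j-1$ letters of $\lambda_w(s)$ form the word $\lambda_w(t)$, and its $j$-th letter is $\lambda_{\rho_t(w)}(s_j)$. So the $j$-th entry of $J(\lambda_w(s))$ is $\lambda_{\lambda_w(t)}\lambda_{\rho_t(w)}(s_j)$. By (1) this equals $\lambda_w\lambda_t(s_j)$.

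## 3. Fibres of the left action

For a word $w$ and $a\in X$, put
$$m_w(a)=|\{y\in X:\lambda_w(y)=a\}|,\qquad D(a)=\max_w m_w(a).$$
Call $w$ *minimal* if $|\lambda_w(X)|$ is as small as possible among all words. A word containing a minimal word as a consecutive subword is minimal. If $w$ is minimal, then $\lambda_{wz}(X)=\lambda_w(X)$ for every *extension* $wz$ of $w$.

Since $r$ is bijective, for each $b\in X$ there are exactly $n$ pairs $(x,y)$ with $\lambda_x(y)=b$. Summing over $b\in\lambda_w^{-1}(a)$ gives
$$\frac1n\sum_{x\in X}m_{wx}(a)=m_w(a).\tag{3}$$

**Lemma 1.**

1. *$D(\lambda_x(a))=D(a)$ for all $x,a\in X$.*
2. *If $w$ is minimal, then $m_w(a)=D(a)$ for every $a\in\lambda_w(X)$. Moreover,*
$$|\Phi_w^{-1}(a_1,\dots,a_k)|=m_w(a_1)\cdots m_w(a_k)\quad\text{for all }a_1,\dots,a_k\in X.\tag{4}$$

*Proof.* 1. Consider the directed multigraph on $X$ with one edge $a\to\lambda_x(a)$ for each pair $(x,a)$. Every vertex has in-degree and out-degree $n$, so every edge lies on a directed cycle. Since $m_{xw}(\lambda_x(a))\ge m_w(a)$, the function $D$ does not decrease along edges. Hence it is constant along edges.

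2\. Say that a word $w'$ *saturates* $a$ if $m_{w'}(a)=D(a)$. By (3) and the maximality of $D(a)$, every extension of such a word also saturates $a$.

Let $I=\lambda_w(X)$, let $a\in I$, and let $w'$ be any extension of $w$. Choose $b$ with $\lambda_{w'}(b)=a$, and a word $z$ that saturates $b$. Then
$$m_{w'z}(a)\ge m_z(b)=D(b)=D(a),$$
so $w'z$ saturates $a$.

Treating the elements of $I$ in turn, we find one extension of $w$ that saturates all of them. Its image is $I$, so $\sum_{a\in I}D(a)=n$. We also have $\sum_{a\in I}m_w(a)=n$ and $m_w\le D$. Therefore $m_w=D$ on $I$.

The same conclusion applies to every extension of $w$, so $m_{wz}=m_w$ for all $z$. Now solve $\Phi_w(s)=(a_1,\dots,a_k)$ one letter at a time. There are $m_{ws_1\cdots s_{j-1}}(a_j)=m_w(a_j)$ choices for $s_j$, which proves (4). ∎

The next lemma shows that the maximum defining $D(a)$ is attained by the one-letter word $a$.

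**Lemma 2.** *For all $a,b\in X$,*
$$|\lambda_a^{-1}(b)|=|\lambda_b^{-1}(a)|\le D(a)=|\lambda_a^{-1}(a)|.$$

*Proof.* Choose $w\in X^k$ and $s\in X^2$ uniformly and independently. Since $r_{k,2}$ is a bijection, $\lambda_w(s)$ is uniformly distributed on $X^2$. By (2),
$$\mathbb E_w\,|\Phi_w^{-1}(a,b)|=n^2\,\mathbb P\big[J(\lambda_w(s))=(a,b)\big]=|J^{-1}(a,b)|=|\lambda_a^{-1}(b)|.$$
As $k\to\infty$, the probability that $w$ contains a fixed minimal word tends to $1$. Both sides of (4), for pairs, are bounded by $n^2$ for every word $w$. Therefore
$$|\lambda_a^{-1}(b)|=\lim_{k\to\infty}\mathbb E_w\big[m_w(a)\,m_w(b)\big].\tag{5}$$
The right side is symmetric in $a$ and $b$.

By (3), $\mathbb E_w\,m_w(b)=1$ for every $k$ and $b$. Since $m_w(a)\le D(a)$, the limit in (5) is at most $D(a)$. Finally, Lemma 1 gives $m_w(a)^2=D(a)\,m_w(a)$ for minimal $w$. So for $b=a$ the limit equals $D(a)$. ∎

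Put $d_L(x)=|\lambda_x^{-1}(x)|$ and $d_R(x)=|\rho_x^{-1}(x)|$. Thus $d_L=D$. We claim that, for $f=d_L$ and for $f=d_R$,
$$r(x,y)=(u,v)\quad\Longrightarrow\quad f(u)=f(y)\ \text{ and }\ f(v)=f(x).\tag{6}$$
The equality $d_L(u)=d_L(y)$ is part 1 of Lemma 1. Next, $d_L(x)$ counts the pairs $(y',v')$ with $r(x,y')=(x,v')$. So $r$ and $r^{-1}$ have the same function $d_L$. Applying the first equality to $r^{-1}(u,v)=(x,y)$ gives $d_L(x)=d_L(v)$. The mirror solution gives (6) for $d_R$.

## 4. Partial traces

Let $V$ be the real vector space with orthonormal basis $X$, and let $R$ be the permutation matrix of $r$ on $V\otimes V$. Write $\operatorname{Tr}_i$ for the partial trace over the $i$-th tensor factor. Put $P=\operatorname{Tr}_2R$ and $P'=\operatorname{Tr}_1R$. Explicitly,
$$P_{u,x}=|\{y:r(x,y)=(u,y)\}|,\qquad P'_{v,y}=|\{x:r(x,y)=(x,v)\}|.$$
So the entries of $P$ sum to $\sum_xd_R(x)$, and the entries of $P'$ sum to $\sum_xd_L(x)$. We write $P_i$ for $P$ acting on the $i$-th factor and $R_i$ for $R$ acting on factors $i,i+1$.

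**Lemma 3.** *$P=P'$ and $RP_1=P_2R$.*

*Proof.* On $\operatorname{End}(V^{\otimes k})$ use the normalised trace $\tau=n^{-k}\operatorname{Tr}$ and the inner product $\langle A,B\rangle=\tau(A^{\mathsf T}B)$. The inner product is preserved by $A\mapsto A\otimes1$, by $A\mapsto1\otimes A$, and by conjugation with each $R_i$. We identify $A$ with $A\otimes1$. Put $p=P/n$ and $p'=P'/n$, and define
$$T_1=R_1,\qquad T_j=R_jT_{j-1}R_j^{-1}\quad(j\ge2).$$
Each $T_j$ is a permutation matrix, so $\|T_j\|=1$.

For $l\ge2$, the matrix $R_l$ commutes with $T_j$ whenever $j\notin\{l-1,l\}$. This is clear for $j\le l-2$. For $j\ge l+1$, write $T_j=UT_{l-1}U^{-1}$ with $U=R_j\cdots R_{l+1}R_l$. Then $R_lU=UR_{l+1}$, and $R_{l+1}$ commutes with $T_{l-1}$.

Let $i<j$. Conjugating successively by $R_3,\dots,R_j$ and then by $R_2,\dots,R_i$ carries the pair $(T_1,T_2)$ to $(T_i,T_j)$. Hence all the inner products $\langle T_i,T_j\rangle$ with $i\ne j$ have the same value $c$. Using $R_1^{-1}R_2R_1=R_2R_1R_2^{-1}$, we compute
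$$c=\tau(R_1^{-1}R_2R_1R_2^{-1})=\tau(R_1R_2^{-1})=n^{-3}\operatorname{Tr}(P'P^{\mathsf T})=\langle p,p'\rangle .$$
Since $p$ commutes with $R_2,R_3,\dots$, we also have $\langle p,T_j\rangle=\langle p,R_1\rangle=\|p\|^2$. For $A_k=(T_1+\dots+T_k)/k$ it follows that
$$0\le\|A_k-p\|^2=\frac1k+\Big(1-\frac1k\Big)c-\|p\|^2.\tag{7}$$

Letting $k\to\infty$ gives $\langle p,p'\rangle\ge\|p\|^2$. Passing to the mirror solution interchanges $p$ and $p'$, so also $\langle p,p'\rangle\ge\|p'\|^2$. Adding the two inequalities gives $\|p-p'\|^2\le0$. Hence $P=P'$.

Now $c=\|p\|^2$, so (7) shows that $\|A_k-p\|\to0$. The braid relation gives $R_1T_2R_1^{-1}=R_2$. Since $R_1$ commutes with $R_3,R_4,\dots$, we get $R_1T_jR_1^{-1}=1\otimes T_{j-1}$ for all $j\ge2$. Thus
$$R_1A_kR_1^{-1}-1\otimes A_k=\frac1k\,(R_1-1\otimes T_k),$$
which has norm at most $2/k$. In the limit, $R(p\otimes1)R^{-1}=1\otimes p$. ∎

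Summing the entries of $P=P'$, we obtain, for every finite bijective solution,
$$e(X):=\sum_{x\in X}d_L(x)=\sum_{x\in X}d_R(x).\tag{8}$$

**Lemma 4.** *If $K$ is a power of $2$, the $K$-cable satisfies $e(X^K)=e(X)^K$.*

*Proof.* By (C3) and induction, it suffices to treat $K=2$. The matrix of $r_{2,2}$ is $R_2R_1R_3R_2$. By Lemma 3 and the braid relation,
$$\operatorname{Tr}_4(R_2R_1R_3R_2)=R_2R_1P_3R_2=R_2R_1R_2P_2=R_1R_2R_1P_2,$$
$$\operatorname{Tr}_3(R_1R_2R_1P_2)=RP_2RP_2=R^2(P\otimes P).$$
So $e(X^2)$ is the sum of the entries of $R^2(P\otimes P)$. As $R^2$ is a permutation matrix, this sum is $e(X)^2$. ∎

## 5. Proof of Theorem A

**The finite case.** Let $C=\{x:d_L(x)=i,\ d_R(x)=j\}$ be non-empty. By (6), $C$ is a subsolution. It is bijective because it is finite and $r$ is injective.

Again by (6), for $x\in C$ both $\lambda_x^{-1}(x)$ and $\rho_x^{-1}(x)$ lie in $C$. So the functions $d_L$ and $d_R$ of the solution $C$ are the constants $i$ and $j$. Equation (8) for $C$ reads $i|C|=j|C|$. Hence $d_L=d_R$ on all of $X$.

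Part 1 now follows from Lemma 2, applied to $r$ and to its mirror. Part 2 follows from part 1, because a self-map of a finite set is bijective exactly when its largest fibre has size $1$.

For part 3, (6) gives $r(X_i\times X_j)\subseteq X_j\times X_i$. Equality holds because $r$ is bijective and these products partition $X^2$. If $w$ is minimal, Lemma 1 shows that $X_j$ is a union of fibres of $\lambda_w$, each of size $j$, and that $\lambda_w(X_j)\subseteq X_j$. Therefore
$$|X_j|=j\,|\lambda_w(X)\cap X_j|.\tag{9}$$

**The locally finite case.** The finite subsolutions $Y$ are bijective and form a directed family with union $X$. Each of the four quantities in part 1 is the supremum, over $Y\ni x$, of the same quantity computed in $Y$. This proves part 1 and gives $d(x)=\sup_Yd_Y(x)$, where $d_Y(x)$ is non-decreasing in $Y$. So (6) passes to $X$, and part 3 follows as before.

If $d(x)=1$, then $\lambda_x$ and $\rho_x$ permute every finite subsolution containing $x$, so they are bijective on $X$. Conversely, if either map is bijective, then $d(x)=1$ by part 1. ∎

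## 6. Proof of Theorem B

Let $X$ be finite again. Call a word *$K$-minimal* if its length is divisible by $K$ and, read in the alphabet $X^K$, it is minimal for the $K$-cable. Every word has a $K$-minimal extension: pad it to a length divisible by $K$, then append a minimal word of the $K$-cable.

For a degenerate solution the map $J$ is not injective. The key step is that it becomes injective on the image of a suitable word.

**Lemma 5.** *Let $K$ be a power of $2$, and let $w$ be both minimal and $K$-minimal. Then $J$ is injective on $\lambda_w(X^K)$.*

*Proof.* Since $w$ is minimal and $D=d$, Lemma 1 gives
$$|\{(x,x')\in X^2:\lambda_w(x)=\lambda_w(x')\}|=\sum_am_w(a)^2=\sum_xd(\lambda_w(x))=e(X).\tag{10}$$
Consider the following two sets of pairs of elements of $X^K$:
$$E=\{(s,s'):\lambda_w(s)=\lambda_w(s')\},\qquad E'=\{(s,s'):\Phi_w(s)=\Phi_w(s')\}.$$
By (2), $E\subseteq E'$. Equation (10) for the $K$-cable gives $|E|=e(X^K)$. By (4) and (10),
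$$|E'|=\Big(\sum_am_w(a)^2\Big)^K=e(X)^K.$$
Lemma 4 now gives $E=E'$. By (2), this is the assertion. ∎

**Step 1: the operation.** Fix a word $w_0$ that is minimal and $2$-minimal. Put
$$Q=\lambda_{w_0}(X),\qquad S=\lambda_{w_0}(X^2).$$
By (9), $|Q\cap X_j|=|X_j|/j$. By (2) and (4), $J(S)=Q^2$. So Lemma 5 shows that $J|_S:S\to Q^2$ is a bijection. By (C2), $r(S)=S$. We may therefore define a bijection of $Q^2$ by
$$r_Q=J\circ r\circ(J|_S)^{-1}.$$

If $(x,y)\in S$ and $r(x,y)=(u,v)$, then $r_Q(x,u)=(u,\lambda_u(v))$. So $r_Q$ has the form $r_Q(a,b)=(b,a\triangleleft b)$. By (6), $d(\lambda_u(v))=d(v)=d(x)$, that is, $d(a\triangleleft b)=d(a)$.

**Step 2: equivariance.** Let $w$ be any extension of $w_0$. By Lemma 1, $\Phi_w$ maps $X^k$ onto $Q^k$, and the fibre over $(a_1,\dots,a_k)$ has $d(a_1)\cdots d(a_k)$ elements. We claim that
$$\Phi_w\circ r_i=(r_Q)_i\circ\Phi_w\qquad(1\le i<k).\tag{11}$$

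Let $s\in X^k$ and $t=s_1\cdots s_{i-1}$. Applying $r_i$ to $s$ does not change the entries of $\Phi_w(s)$ before position $i$. By (1), it does not change those after position $i+1$.

By (2), the entries in positions $i,i+1$ are $J(\lambda_{wt}(s_i,s_{i+1}))$. By (C1), $\lambda_{wt}(s_i,s_{i+1})\in S$. By (C2), $\lambda_{wt}$ commutes with $r$ on $X^2$. So applying $r_i$ to $s$ changes these two entries by $r_Q$. This proves (11).

Since $\Phi_w:X^3\to Q^3$ is onto, (11) shows that $r_Q$ satisfies the braid relation. Thus $(Q,\triangleleft)$ is a rack, and each $\Phi_w:X^k\to Q^k$ is $B_k$-equivariant.

**Step 3: injectivity on orbits.** Given $k$, choose a power of two $K\ge k$ and a $K$-minimal extension $w$ of $w_0$. Suppose that $s\in X^k$ and $g\in B_k$ satisfy $\Phi_w(gs)=\Phi_w(s)$. We show that $gs=s$.

Extend $s$ to a word $\tilde s\in X^K$, and let $g$ act on the first $k$ positions. By equivariance, $g$ fixes $\Phi_w(s)$, which consists of the first $k$ entries of $\Phi_w(\tilde s)$. Hence
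$$\Phi_w(g\tilde s)=g\Phi_w(\tilde s)=\Phi_w(\tilde s).$$
Lemma 5 and (2) give $\lambda_w(g\tilde s)=\lambda_w(\tilde s)$. By (C2), also $\rho_{g\tilde s}(w)=\rho_{\tilde s}(w)$. So $(w,g\tilde s)$ and $(w,\tilde s)$ have the same image under the bijection $r_{|w|,K}$. Therefore $gs=s$.

It follows that $\Phi_w$ maps each $B_k$-orbit in $X^k$ isomorphically onto an orbit $O$ in $Q^k$. Every point of $O$ has $d(O)$ preimages, so exactly $d(O)$ orbits lie over $O$. This proves Theorem B. ∎

**Remark.** Up to isomorphism, the weighted rack $(Q,\triangleleft,d)$ does not depend on $w_0$. Let $w_0'$ be another choice, with rack $Q'$. By minimality, $\lambda_{w_0}$ restricts to a bijection $Q'\to Q$, and it preserves $d$. It is a rack homomorphism by (11) and the identity $\Phi_{w_0w_0'}=(\lambda_{w_0}\times\lambda_{w_0})\circ\Phi_{w_0'}$ on $X^2$. For a non-degenerate solution one may take $w_0$ empty, and $Q$ is the usual derived rack.

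## 7. Proof of Corollary C

The elements of $M_k$ are the $B_k$-orbits in $X^k$. By Theorem B,
$$|M_k|=\sum_{O\in Q^k/B_k}d(O).\tag{12}$$
Every term is at most $\Delta^k$. There is an $a\in Q$ with $d(a)=\Delta$, and the orbit of $(a,\dots,a)$ contributes exactly $\Delta^k$.

To bound the number of terms, order $Q$ linearly. If a word in $Q^k$ has $a_i>a_{i+1}$, then $(r_Q)_i$ makes it lexicographically smaller. So every orbit contains a weakly increasing word, and there are at most $\binom{k+|Q|-1}{|Q|-1}$ orbits. This proves the two inequalities.

By Theorem A, condition (a) means $\Delta=1$. The inequalities then show that (a), (b) and (c) are equivalent. The remaining implications follow from three published results.

- The structure algebra of a finite bijective non-degenerate solution is left and right Noetherian and PI [11]. So (a) implies (d), (e) and (f).
- A left or right Noetherian $\mathbb N$-graded algebra with finite-dimensional components has subexponential growth [20]. So each of (d) and (e) implies (b).
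- A finitely generated PI algebra has finite Gelfand–Kirillov dimension ([1]; see also [14, Chapter 10]). So (f) implies (c).

Finally, suppose $r^2=\mathrm{id}$. Then $r_Q^2=\mathrm{id}$. The first entry of $r_Q^2(a,b)$ is $a\triangleleft b$, so $a\triangleleft b=a$. The orbits in $Q^k$ are therefore the multisets of size $k$, and (12) gives
$$\sum_k|M_k|t^k=\prod_{a\in Q}\frac1{1-d(a)t}=\prod_j(1-jt)^{-|X_j|/j}.\qquad∎$$

## 8. Sharpness

**Bijectivity cannot be dropped from Theorem A.** Let $|X|>1$ and fix $c\in X$. The solution $r(x,y)=(y,c)$ has every $\lambda_x$ bijective and every $\rho_x$ constant.

**Local finiteness cannot be dropped.** Rump's involutive solution on $\mathbb Z$ [18, Example 1] has $\lambda_x(y)=y+\min(0,x)$ and $\rho_y(x)=x-\min(0,\lambda_x(y))$. Here $\lambda_0=\mathrm{id}$, while $\rho_0(x)=\max(0,x)$.

**Largest fibres cannot be replaced by image sizes.** Let $X=A\sqcup B$, with $A=\{a_0,a_1\}$, $B=\{b_0,b_1\}$ and indices modulo $2$. Let $r$ be the identity on $A^2$ and $B^2$, and put
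$$r(a_i,b_j)=(b_{i+j},a_j),\qquad r(b_i,a_j)=(a_{i+j},b_j).$$
Then $r^2=\mathrm{id}$. On triples whose first and last letters lie in the same part, both sides of the braid relation are the identity. On all other triples, both sides perform the same two mixed crossings. So $r$ is a solution. Every $\lambda_x$ has an image of size $3$ and every $\rho_x$ has an image of size $2$, while all largest fibres have size $2$.

**Every weighted rack occurs in Theorem B.** Let $Q$ be a finite non-empty rack, and let $d:Q\to\mathbb Z_{\ge1}$ satisfy $d(a\triangleleft b)=d(a)$. On $X=\{(a,i):a\in Q,\ 1\le i\le d(a)\}$ define
$$r\big((a,i),(b,j)\big)=\begin{cases}\big((b,i),(a\triangleleft b,j)\big)&\text{if }d(a)=d(b),\\ \big((b,j),(a\triangleleft b,i)\big)&\text{otherwise.}\end{cases}$$
A word over $X$ is determined by its underlying word over $Q$ and, for each weight, the ordered list of labels at the positions of that weight. Each $r_i$ acts by $r_Q$ on the underlying word and fixes the lists. Hence $r$ is a bijective solution, and its $B_k$-sets are those in Theorem B. The fibre of $\lambda_{(a,i)}$ over $(a,i)$ has exactly $d(a)$ elements.
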